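\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Localisation for positional disorder]{Anderson localisation in photonic crystals\\ with positional disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
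We consider Maxwell, acoustic and Schr\"odinger operators for a crystal whose cells undergo small independent random displacements. We prove Anderson localisation at the edge of an internal spectral gap whenever some homogeneous strain of the lattice moves that edge. This condition always holds for star-shaped holes and for elastically deformed crystals. In dimension at most three the displacements may be uniformly distributed. The proof averages along a direction in probability space whose coefficients grow linearly with the lattice site.
\end{abstract}

\maketitle

\section{Main results}

A wave operator is an operator $H(W)=W^{-1/2}\cD W^{-1/2}$ on $L^2(\RR^d;\CC^N)$. The \emph{medium} $W$ is a measurable function with values in the real positive definite matrices, such that $W$ and $W^{-1}$ are bounded. The selfadjoint operator $\cD$, taken on its maximal domain, is one of the following.
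\begin{enumerate}
\item[(M)] Maxwell: $d=3$, $\cD(\mathbf e,\mathbf h)=(i\curl \mathbf h,-i\curl \mathbf e)$ and $W=\diag(\varepsilon,\mu)$.
\item[(A)] Acoustics: $\cD(p,\mathbf v)=(-i\dv \mathbf v,-i\nabla p)$, with $W$ block diagonal.
\item[(S)] Schr\"odinger: $\cD(p,\mathbf v,p')=(p'-i\dv \mathbf v,-i\nabla p,p)$ and $W=\diag(1,I,1/V)$. Then $H(W)^2$ acts on the first component as $-\Delta+V$.
\end{enumerate}
The crystal is a $\ZZ^d$-periodic medium $W_0$, and $H_0:=H(W_0)$. In case (S) its potential $V_0$ is assumed not to be constant.

Fix a compactly supported Lipschitz function $\phi$ with $\sum_{k\in\ZZ^d}\phi(x-k)=1$. For a configuration $X=(x_k)_{k\in\ZZ^d}$ of points in $\RR^d$ put
\[
\Phi_X(x)=x+\sum_k(x_k-k)\phi(x-k),\qquad F_X=D\Phi_X=I+\sum_k(x_k-k)\otimes\nabla\phi(\cdot-k).
\]
If $\|F_X-I\|_\infty<1$, then $\Phi_X$ is a bi-Lipschitz bijection. The displaced crystal is $W_0\circ\Phi_X^{-1}$. There are two main examples.
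\begin{enumerate}
\item[(R)] \emph{Rigid inclusions.} Let $W_0=W_\infty+\sum_kq(\cdot-k)$, where $W_\infty$ is constant and $q$ is supported in a compact set $B$ with disjoint translates. Choose $\phi=1$ on $B$ and $\phi=0$ on $B+k$, $k\ne0$. The displaced crystal is $W_\infty+\sum_kq(\cdot-x_k)$.
\item[(E)] \emph{Elastic deformation.} Here $W_0$ is arbitrary and $\sum_kk\,\phi(x-k)=x$, as is the case for multilinear interpolation.
\end{enumerate}
We take $x_k=k+\omega_k$ and write the index $\omega$ for $X$. The $\omega_k$ are independent with a common density $f$ of bounded variation, $\|f\|_{BV}=\|f\|_1+|Df|(\RR^d)<\infty$. Its support $K$ lies in the ball of radius $r$ about $0$, where $r$ is small. Let $K_\delta$ be the set of points whose closed $\delta$-ball lies in $K$.

We work in the coordinates of the crystal. In the three cases let $T(F)$ be
\[
\diag(F^\top,F^\top),\qquad \diag\big(1,(\det F)F^{-1}\big),\qquad \diag\big(1,(\det F)F^{-1},\det F\big).
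\]
Bi-Lipschitz pull-backs commute with the exterior derivative. Hence $\tilde u=T(F_X)\,u\circ\Phi_X$ satisfies $\cD\tilde u=(\det F_X)\,T(F_X)^{-\top}(\cD u)\circ\Phi_X$, and $H(W_0\circ\Phi_X^{-1})$ is unitarily equivalent to
\begin{equation}\label{e:pull}
H_X:=H(W_X),\qquad W_X:=(\det F_X)\,T(F_X)^{-\top}W_0\,T(F_X)^{-1}.
\end{equation}
For $H_\omega$ this equivalence moves supports by a bounded distance, so it does not affect localisation. The almost sure spectrum of $H_\omega$ is denoted by $\Sigma$.

A real $d\times d$ matrix $A$ strains a configuration into $e^{tA}X=(e^{tA}x_k)_k$. We have
\begin{equation}\label{e:strain}
F_{e^{tA}X}=F_X+(e^{tA}-I)(F_X-I+\Theta),\qquad \Theta:=\sum_kk\otimes\nabla\phi(\cdot-k),
\end{equation}
and $\Theta$ is periodic. Put $\dot W_X=\partial_tW_{e^{tA}X}|_{t=0}$, and write $\dot W_0$ if $x_k=k$ for all $k$. A Bloch wave is a field with $u(x+k)=e^{i\vartheta\cdot k}u(x)$ for some $\vartheta\in\RR^d$. We call a frequency $b>0$ \emph{strain sensitive} if there is an $A$ such that
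\begin{equation}\label{e:sens}
\int_{[0,1]^d}u^*\,\dot W_0\,u\,dx>0\quad\text{for all Bloch waves $u\neq0$ with $\cD u=bW_0u$.}
\end{equation}
Finally, $Q_L(x):=x+[-L,L]^d$, and $\|\cdot\|_Q$ is the norm of $L^2(Q)$.

\begin{thm}\label{t:loc}
Let $(b_-,b_+)$, $b_->0$, be a gap of $\sigma(H_0)$ and let $b\in\{b_-,b_+\}$ be strain sensitive. There is an $r_0>0$ with the following property. Assume $r\le r_0$ and
\begin{equation}\label{e:tail}
\PP\{\omega_0\notin K_\delta\}\le C\delta^\tau\quad\text{for some $\tau>d/4$, some $C$, and all $\delta>0$.}
\end{equation}
Then $\Sigma$ has a gap $(E_-,E_+)\subset(b_-,b_+)$ with $E_\pm=b_\pm+O(r)$. Its edge $E_*$ on the side of $b$ differs from $b$, and there is an interval $I$ centred at $E_*$ such that:
\begin{enumerate}[(a)]
\item Almost surely the spectrum of $H_\omega$ in $I$ is pure point, and the corresponding eigenfunctions decay exponentially.
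\item For every $p>0$ there is a $C_p$ such that for all $x,y\in\ZZ^d$
\[
\EE\Big\{\sup_{|h|\le1}\big\|1_{Q_1(x)}\,(h1_I)(H_\omega)\,1_{Q_1(y)}\big\|\Big\}\le C_p(1+|x-y|)^{-p},
\]
where the supremum is taken over Borel functions $h$.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item If $f$ is bounded and $K$ is convex, \eqref{e:tail} holds with $\tau=1$. So for $d\le3$ the uniform distributions on balls and cubes are allowed.
\item The medium may be discontinuous and need not have any symmetry. We assume neither a simple band nor a non-degenerate effective mass, and we do not use unique continuation.
\item Condition \eqref{e:sens} does not involve the law of $\omega$. By Lemma \ref{l:cell}(b) it says that some strain lowers all Bloch frequencies at $b$ to first order. In solid state physics these first order shifts are called deformation potentials \cite{BS}.
\item The theorem does not cover edges which violate \eqref{e:sens}, large displacements, or singular distributions. The interval $I$ depends on $f$.
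\end{enumerate}
\end{rem}

One ingredient is a Wegner estimate, which we state without reference to boundary conditions. A cube $Q$ is \emph{$(E,\epsilon)$-resonant} if some $\psi\in\dom H_\omega$ supported in $Q$ satisfies $\|(H_\omega-E)\psi\|<\epsilon\|\psi\|$.

\begin{thm}\label{t:wegner}
Let $b>0$ be strain sensitive. There are $r_0,\theta_0,C>0$ such that for $r\le r_0$, $|E-b|\le\theta_0$, $L\in\NN$ and $\epsilon>0$
\[
\PP\{Q_L(0)\text{ is $(E,\epsilon)$-resonant}\}\le C\|f\|_{BV}\,\epsilon\,L^{2d+1}.
\]
\end{thm}

For two large classes of crystals the hypothesis need not be checked.

\begin{thm}\label{t:sens}
Every $b>0$ is strain sensitive in case (E). The same is true in case (R) if $q(sx)\ge q(x)$ for all $s\ge1$ and all $x$.
\end{thm}

The condition on $q$ holds for star-shaped air holes in a homogeneous dielectric. In case (S) it means that the single site potential does not increase along rays.

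\begin{cor}\label{c:main}
Let $d\le3$, let the crystal be as in Theorem \ref{t:sens}, and let $(b_-,b_+)$, $b_->0$, be a gap of $\sigma(H_0)$. If the displacements are uniformly distributed in a sufficiently small ball about $0$, the conclusions of Theorem \ref{t:loc} hold at both edges.
\end{cor}

We now compare these statements with earlier work. John \cite{John} proposed that light should localise near the gap edges of a weakly disordered dielectric crystal. Proofs were given by Figotin and Klein \cite{FK1,FK2}, Combes, Hislop and Tip \cite{CHT}, and Klein and Koines \cite{KK}. In their models the randomness changes the strength or size of scatterers at fixed positions, and the Wegner estimate comes from a monotone dependence on the random variables. The band edge theorems of \cite{FK1,FK2}, like those of \cite{BCH,KSS} for Schr\"odinger operators, also ask that the distribution decay near the ends of its support.

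A displacement raises the coefficients on one side of a scatterer and lowers them on the other, so there is no such monotonicity. For the Schr\"odinger random displacement model, localisation is known in one dimension \cite{BuS}. In higher dimensions it is known at low energies: in a semiclassical regime \cite{Klopp}, at weak disorder in a generic periodic background \cite{GK}, and for reflection symmetric single site potentials \cite{KLNS}. The last two results concern the bottom of the spectrum and rely on properties of ground states. These are not available at an internal edge, which is the relevant place for classical waves. We know of no earlier proof of localisation at such an edge for independent displacements in dimension $d\ge2$. Media of type (E) have been studied in homogenisation theory \cite{BLL}.

Our starting point is an idea of Veseli\'c \cite{Ves} for discrete alloy-type models whose single site potential has mean zero. A common shift of all coupling constants then has no effect. He shows that a shift of the $k$-th constant by a suitable monomial in $k$ gives a positive perturbation. Averaging along this direction, for a density of bounded variation, costs only a power of the volume.

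In our model $F_\omega-I$ is an alloy-type field with single site potential $\nabla\phi$, and a common shift is a mere translation. The coefficients $Ak$ produce the periodic strain $A\Theta$, which is positive on waves of frequency near $b$. This gives Theorem \ref{t:wegner}. The positivity is of virial or Mourre type \cite{Mourre}; for repulsivity conditions in the Poisson model see \cite{Tip}. In Section \ref{s:edge} we use the same direction a second time, together with Temple's inequality, to obtain the initial estimate. The multiscale analysis in Section \ref{s:msa} follows the scheme of \cite{FS,DK}.

\section{An abstract Wegner estimate and the proof of Theorem \ref{t:wegner}}

Fix $N_\phi\in\NN$ with $\supp\phi\subset Q_{N_\phi}(0)$. Let $S(\xi)$ be the principal symbol of $\cD$. It is Hermitian and linear in $\xi$. Multiplication by a bounded real Lipschitz function $\chi$ preserves the domains, and
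\begin{equation}\label{e:comm}
[\cD,\chi]=-iS(\nabla\chi),\qquad \big|[H_X,\chi]\psi\big|\le c_0|\nabla\chi|\,|\psi|\quad\text{pointwise,}
\end{equation}
with $c_0$ uniform for $\|F_X-I\|_\infty\le1/2$.

If $W$ is $L\ZZ^d$-periodic, we may consider $H(W)$ on fields with $u(x+Lk)=e^{i\vartheta\cdot k}u(x)$, using the inner product of one cell. We call this a \emph{cell operator}, and a \emph{torus operator} if $\vartheta=0$.

\begin{lem}\label{l:cell}
\begin{enumerate}[(a)]
\item A cell operator has a compact inverse on the orthogonal complement of its kernel. Its positive eigenvalues $E_1\le E_2\le\dots$ satisfy $E_n(W')\le E_n(W)/c$ whenever $W'\ge cW$, $c>0$. For $L\ge1$, at most $CL^d$ of them lie below a fixed bound, where $C$ depends on this bound and on $\|W\|_\infty$.
\item Let $t\mapsto W_t$ be real analytic in $L^\infty$. Then $E_n(W_t)$ is continuous and has one-sided derivatives. The right derivatives of the $E_n(W_t)$ which equal $E$ at $t$ are the eigenvalues of the form $-E\la u,\partial_tW_tu\ra$, relative to $\la u,W_tu\ra$, on $\ker(\cD-EW_t)$.
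\end{enumerate}
\end{lem}

\begin{proof}
The non-zero eigenvalues of $\cD$ have bounded multiplicity per wave vector. They are $\pm|\xi|$, or $\pm(1+|\xi|^2)^{1/2}$ in case (S), where $\xi$ runs through a translate of $(2\pi/L)\ZZ^d$. Thus $\cD$ has closed range $\mathcal R$, and its inverse $\cK$ on $\mathcal R$ is compact.

The range of $H(W)$ is $W^{-1/2}\mathcal R$. For $\psi=W^{-1/2}\varphi$ with $\varphi\in\mathcal R$ we have $\la\psi,H(W)^{-1}\psi\ra=\la\varphi,\cK\varphi\ra$. So the inverse is unitarily equivalent to $G^{-1/2}\cK G^{-1/2}$, where $G$ is the compression of $W^{-1}$ to $\mathcal R$. Hence
\[
\frac1{E_n(W)}=\max_{\substack{\mathcal V\subset\mathcal R\\ \dim\mathcal V=n}}\ \min_{0\ne\varphi\in\mathcal V}\frac{\la\varphi,\cK\varphi\ra}{\la\varphi,W^{-1}\varphi\ra}.
\]
This gives the comparison in (a). The counting bound follows by comparing with a constant medium.

For (b), Rellich's theorem \cite{Kato} applies to the analytic family $G^{-1/2}\cK G^{-1/2}$. It gives analytic branches $\cD u_t=E_tW_tu_t$ whose eigenvectors form a $W_t$-orthogonal basis of each eigenspace. Pair this equation with a fixed element of the eigenspace and differentiate.
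\end{proof}

From now on $b$ is strain sensitive and $A$ is as in \eqref{e:sens}. The next lemma provides the positive direction.

\begin{lem}\label{l:pos}
There are $\kappa,C>0$ and $0<\theta<\min(1,b)/2$ such that
\begin{equation}\label{e:pos}
\kappa\|u\|^2\le\la u,\dot W_Xu\ra+C\|(\cD-EW_X)u\|^2
\end{equation}
whenever $\|F_X-I\|_\infty\le\theta$, $|E-b|\le\theta$ and $u\in\dom\cD$. This holds on $\RR^d$, and also on $\RR^d/L\ZZ^d$, $L\in\NN$, if $F_X$ is $L\ZZ^d$-periodic.
\end{lem}

\begin{proof}
Consider first the crystal and $E=b$. By Floquet decomposition it suffices to prove \eqref{e:pos} on $\RR^d/\ZZ^d$ with $\cD+S(\vartheta)$ in place of $\cD$, uniformly in $\vartheta\in[0,2\pi]^d$. If this fails, there are unit vectors $u_n$ and $\vartheta_n\to\vartheta$ with
\[
\la u_n,\dot W_0u_n\ra+n\|(\cD+S(\vartheta_n)-bW_0)u_n\|^2<1/n.
\]
Then $(\cD+S(\vartheta)-bW_0)u_n\to0$. By Lemma \ref{l:cell}(a), a subsequence converges to a non-zero solution $u$. It satisfies $\la u,\dot W_0u\ra\le0$, so $e^{i\vartheta\cdot x}u$ violates \eqref{e:sens}.

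In general, \eqref{e:pull} and \eqref{e:strain} give $EW_X=bW_0+O(\theta)$ and $\dot W_X=\dot W_0+O(\theta)$ in $L^\infty$. For small $\theta$ these errors can be absorbed on the left.
\end{proof}

We choose $r_0$ so small that $\|F_\omega-I\|_\infty\le\theta/2$ for all $\omega\in K^{\ZZ^d}$, and we put $\theta_0=\theta/2$. The following is a finite difference form of the abstract Wegner estimate in \cite{Ves}.

\begin{lem}\label{l:abs}
Let $\Psi_t$ be a measurable flow, $\nu$ a probability measure, $E_n$ measurable functions and $J$ an open interval. Assume that for $\nu$-almost every $\zeta$ and $0\le t\le t_0$:
\begin{enumerate}[(i)]
\item each $E_n(\Psi_t\zeta)$ is continuous in $t$, with right derivative at most $-\kappa'<0$ whenever its value lies in $J$;
\item at most $\mathcal N$ of the values $E_n(\Psi_t\zeta)$ lie below $\sup J$.
\end{enumerate}
If $[E-\epsilon,E+\epsilon]\subset J$ and $t:=3\epsilon/\kappa'\le t_0$, then
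\[
\int\#\{n:|E_n(\zeta)-E|\le\epsilon\}\,d\nu(\zeta)\le\mathcal N\,\|(\Psi_t)_*\nu-\nu\|,
\]
where the norm is the total variation.
\end{lem}

\begin{proof}
By (i), $E_n(\zeta)\le E+\epsilon$ implies $E_n(\Psi_t\zeta)<E-\epsilon$. So the integrand is at most $Z(\Psi_t\zeta)-Z(\zeta)$, where $Z$ is the minimum of $\mathcal N$ and $\#\{n:E_n<E-\epsilon\}$. Now integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wegner}]
Let $\Lambda=Q_{L+N_\phi}(0)\cap\ZZ^d$ and $\bar L=2(L+N_\phi)+1$. Extend $\mathbf x=(x_k)_{k\in\Lambda}$ to a configuration $X(\mathbf x,s)$ by
\[
x_{k+\bar Lm}=x_k+\bar Le^{sA}m,\qquad m\in\ZZ^d.
\]
The auxiliary parameter $s$ allows the period to take part in the strain. Indeed,
\[
e^{tA}X(\mathbf x,s)=X(\Psi_t(\mathbf x,s)),\qquad \Psi_t(\mathbf x,s):=(e^{tA}\mathbf x,s+t).
\]
Since $\sum_k\nabla\phi(\cdot-k)=0$, the field $F_X$ depends only on differences of nearby displacements. So it is $\bar L\ZZ^d$-periodic. Let $E_n(\mathbf x,s)$ be the positive eigenvalues of the torus operator.

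Let $\nu$ be the law of $(\mathbf x,s)$, where $x_k=k+\omega_k$ and $s$ is independent and uniform on $[0,t_0]$, $t_0=c/L$. For small $c$ and $0\le s,t\le t_0$ we have
\[
\|F_{e^{tA}X}-I\|_\infty\le\theta/2+C(\bar Ls+t)<\theta.
\]
By Lemmas \ref{l:cell} and \ref{l:pos}, Lemma \ref{l:abs} applies with $J=(b-\theta,b+\theta)$, $\mathcal N=CL^d$ and a constant $\kappa'$.

The flow acts on each coordinate separately. It changes the law of $s$ by at most $2t/t_0$ in total variation. It changes the density $f_k=f(\cdot-k)$ of $x_k$ by at most
\[
t\,\|\dv(Ax\,f_k)\|\le Ct(1+|k|)\|f\|_{BV}.
\]
For smooth $f$ this follows from the continuity equation, and in general by mollification. Summation over $k\in\Lambda$ gives $\|(\Psi_t)_*\nu-\nu\|\le Ct\|f\|_{BV}L^{d+1}$.

For every $s$ the medium of $X(\mathbf x,s)$ equals $W_\omega$ on $Q_L(0)$. If this cube is $(E,\epsilon)$-resonant, the torus operator therefore has spectrum within $\epsilon$ of $E$, whatever $s$ is. This proves the theorem for $\epsilon<\min(\theta/2,\kappa't_0/3)$. For larger $\epsilon$ the bound is trivial if $C$ is large.
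\end{proof}

\begin{cor}\label{c:two}
If $x,y\in\ZZ^d$ and $|x-y|_\infty>2(L+N_\phi)$, the probability that $Q_L(x)$ and $Q_L(y)$ are both $(E,\epsilon)$-resonant for some $E$ with $|E-b|\le\theta/4$ is at most $C\|f\|_{BV}\,\epsilon L^{3d+1}$.
\end{cor}

\begin{proof}
We may assume $\epsilon\le\theta/4$. Form the torus operator for $Q_L(x)$ as above, with $s=0$. It has an eigenvalue $E_n$ within $\epsilon$ of $E$, so $Q_L(y)$ is $(E_n,2\epsilon)$-resonant. There are at most $CL^d$ candidates $E_n$, and they are independent of the medium in $Q_L(y)$. Apply Theorem \ref{t:wegner} to each of them.
\end{proof}

\section{Proof of Theorem \ref{t:sens}}

Take $A=I$ and $X_t=(e^tk)_k$ with small $t\ge0$. Fix $\vartheta$ and let $E_n(t)$ be the positive eigenvalues of the cell operator of the $\ZZ^d$-periodic medium $W_{X_t}$. We undo the change of variables \eqref{e:pull} and then rescale space by $e^t$. This produces the $\ZZ^d$-periodic medium
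\[
\widetilde W_t(x)=W_0\big(\Phi_{X_t}^{-1}(e^tx)\big),
\]
with the same $\vartheta$. In case (E) we have $\Phi_{X_t}(x)=e^tx$, so $\widetilde W_t=W_0$. In case (R),
\[
\widetilde W_t(x)=W_\infty+\sum_kq\big(e^t(x-k)\big)\ge W_0(x).
\]

For (M) and (A) the rescaling multiplies $\cD$ by $e^{-t}$. Lemma \ref{l:cell}(a) gives $E_n(t)\le e^{-t}E_n(0)$, so the right derivative at $0$ is negative.

For (S) the inequality $\widetilde W_t\ge W_0$ says that the potential does not increase. So $E_n(t)^2$ is at most the $n$-th eigenvalue of the cell operator $-e^{-2t}\Delta+V_0$, with equality at $t=0$. The right derivative of that eigenvalue is $-2\|\nabla p\|^2$ for a normalised eigenfunction $p$. It is negative, because $p$ cannot be constant unless $V_0$ is.

In all cases Lemma \ref{l:cell}(b) shows that $\la u,\dot W_0u\ra$ is positive definite on every Bloch eigenspace with positive frequency. \qed

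\section{An estimate at the edge of the gap}\label{s:edge}

We first locate the spectrum. By \eqref{e:comm}, Weyl sequences can be cut off. So $E\in\sigma(H_{\omega'})$ if and only if for every $\epsilon>0$ some compactly supported $u$ satisfies $\|(\cD-EW_{\omega'})u\|<\epsilon\|u\|$. This is an open condition on finitely many coordinates of $\omega'\in K^{\ZZ^d}$, and almost surely some translate of $\omega$ satisfies it. Using countably many $E$ and $\epsilon$ we find that
\[
\sigma(H_\omega)=\Sigma:=\overline{\bigcup\nolimits_{\omega'\in K^{\ZZ^d}}\sigma(H_{\omega'})}\quad\text{almost surely.}
\]
Constant sequences $\omega'$ give $H_0$, so $\sigma(H_0)\subset\Sigma$. Also $W_{\omega'}=W_0+O(r)$ in $L^\infty$. Hence $\Sigma$ has a gap $(E_-,E_+)\subset(b_-,b_+)$ with $E_\pm=b_\pm+O(r)$. After decreasing $r_0$ we have $|E_*-b|<\theta/8$. Put $g=(E_+-E_-)/2$. From here on constants may depend on $f$.

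Given $\ell\ge1$ and $0<\rho\le\ell^{-2}$, call a site $k$ \emph{tight} if $\omega_k\notin K_{\ell^{-1/2}}$, and \emph{pinned} if $\omega_k\notin K_\rho$. Pinned sites are tight.

\begin{lem}\label{l:edge}
For every $n_0\in\NN$ there is an $\ell_0$ with the following property. Let $\ell\ge\ell_0$, $0<\rho\le\ell^{-2}$, and let $\omega\in K^{\ZZ^d}$ be such that
\begin{enumerate}[(i)]
\item distinct pinned sites $k,k'$ satisfy $|k-k'|_\infty>5\ell$;
\item every cube $Q_{\log\ell}(y)$, $y\in\RR^d$, contains at most $n_0$ tight sites.
\end{enumerate}
Then $\dist(E_*,\sigma(H_\omega))\ge\eta:=\rho\ell^{-2}$.
\end{lem}

The plan is as follows. A state close to the edge exerts almost no force on the sites which are free to move. It therefore cannot be concentrated near the tight sites. A local strain of the remaining sites then pushes it into the gap, which is impossible.

\begin{proof}
Suppose the claim fails. Write $W=W_\omega$. There is a $u$ with $\|u\|=1$ such that $w:=(\cD-E_*W)u$ has norm at most $C\eta$. Let $W_k'$ be the gradient of $W_\omega$ with respect to $\omega_k$. It is uniformly bounded and supported in $Q_{N_\phi}(k)$. Put
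\[
\Gamma_k(v)=\la v,W_k'v\ra\in\RR^d,\qquad \Gamma_k=\Gamma_k(u),\qquad \|u\|_k=\|u\|_{Q_{N_\phi}(k)}.
\]
For a Lipschitz function $\chi$ with bounded values we have
\begin{equation}\label{e:freeze}
|\Gamma_k(\chi u)-\chi(k)^2\Gamma_k|\le C\,\|\nabla\chi^2\|_{L^\infty(Q_{N_\phi}(k))}\,\|u\|_k^2.
\end{equation}
Since $\sum_kW_k'=0$, we have $\dot W_\omega=\sum_kA(x_k-z)\cdot W_k'$ for every $z\in\RR^d$. If $\chi$ has compact support, \eqref{e:pos} and \eqref{e:comm} therefore give
\begin{equation}\label{e:virial}
\kappa\|\chi u\|^2\le\sum_kA(x_k-z)\cdot\Gamma_k(\chi u)+C\big(\|\chi w\|^2+\||\nabla\chi|u\|^2\big).
\end{equation}

Next let $\omega'=\omega+\xi\in K^{\ZZ^d}$, $W'=W_{\omega'}$ and $\delta F=\sum_k\xi_k\otimes\nabla\phi(\cdot-k)$. Let $\varsigma=\pm1$ according as $E_*=E_\pm$. The form $(H_{\omega'}-E_+)(H_{\omega'}-E_-)$ is non-negative. This is Temple's inequality
\[
\varsigma\la v,(\cD-E_*W')v\ra\ge-C\|(\cD-E_*W')v\|^2.
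\]
We insert $v=\chi u$. Then
\[
(\cD-E_*W')v=\chi w-iS(\nabla\chi)u-E_*(W'-W)v,
\]
and the middle term contributes nothing to the real part of the inner product with $v$. Moreover $|W'-W|\le C|\delta F|$ and $W'-W=\sum_k\xi_k\cdot W_k'+O(|\delta F|^2)$ pointwise. We obtain
\begin{equation}\label{e:temple}
\varsigma\sum_k\xi_k\cdot\Gamma_k(\chi u)\le C\big(\|\chi u\|\|\chi w\|+\|\chi w\|^2+\||\nabla\chi|u\|^2+\||\delta F|\chi u\|^2\big).
\end{equation}

\emph{Step 1: the forces are small.} Take $\chi=1$. Put $\xi_k=\varsigma\rho\Gamma_k/|\Gamma_k|$ if $k$ is not pinned and $\Gamma_k\ne0$, and $\xi_k=0$ otherwise. Then \eqref{e:temple} yields
\begin{equation}\label{e:force}
\sum_{k\text{ not pinned}}|\Gamma_k|\le C(\eta+\rho^2)/\rho\le C\ell^{-2}.
\end{equation}

\emph{Step 2: the tight sites carry little mass.} Let $R=(\log\ell)^{1/5}$ and let $k_0$ be tight. If $Q_{2R^2}(k_0)$ contains no pinned site, put $k_1=k_0$ and $R_1=R$. Otherwise let $k_1$ be the pinned site in this cube and put $R_1=3R^2$. Define
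\[
\chi(x)=\min\Big\{1,\Big(2-\frac{\log|x-k_1|_\infty}{\log R_1}\Big)_+\Big\}.
\]
For large $\ell$ we have $\chi=1$ on $Q_{N_\phi}(k_0)$ and $|x-k_1|_\infty|\nabla\chi(x)|\le1/\log R$. The cubes $Q_{N_\phi}(k)$ which meet $\supp\chi$ all lie in $Q:=Q_{\log\ell}(k_0)$. By (i), none of these $k$ is pinned, except possibly $k_1$.

Apply \eqref{e:virial} with $z=x_{k_1}$, so that the term $k=k_1$ vanishes. With \eqref{e:freeze} we get
\[
\kappa\|u\|_{k_0}^2\le C\log\ell\sum_{k\in Q\text{ not pinned}}|\Gamma_k|+\frac{C}{\log R}\|u\|_Q^2+C\|w\|_Q^2.
\]
By (ii) every point lies in at most $n_0$ of the cubes $Q$. Summing over $k_0$ and using \eqref{e:force}, we find
\[
\mathfrak m:=\sum_{k\text{ tight}}\|u\|_k^2\le Cn_0\Big(\frac{\log\ell}{\ell^2}+\frac1{\log R}+\eta^2\Big).
\]
The right side tends to $0$ as $\ell\to\infty$.

\emph{Step 3: a local strain.} Fix a smooth real $\chi_0$ supported in $Q_1(0)$ with $\int\chi_0^2=1$. For $y\in\RR^d$ put $\chi=\chi_0((\cdot-y)/\ell)$. Only sites in $Q_{2\ell}(y)$ contribute to \eqref{e:virial}, and at most one of them is pinned. Let $z$ be its position $x_k$ if it exists, and $z=y$ otherwise.

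Let $t=M\ell^{-2}$, with a constant $M$ to be chosen. Put $\xi_k=\varsigma tA(x_k-z)$ if $k\in Q_{2\ell}(y)$ is not tight, and $\xi_k=0$ otherwise. For large $\ell$ we have $t\le1$ and $|\xi_k|\le CM/\ell\le\ell^{-1/2}$, so $\omega+\xi\in K^{\ZZ^d}$.

If no sites were omitted, $\delta F$ would equal $\varsigma tA(F_\omega-I+\Theta)=O(t)$ on $\supp\chi$. Each omitted site $k$ changes $\delta F$ by $O(t\ell)$ on $Q_{N_\phi}(k)$. Hence
\[
\||\delta F|\chi u\|^2\le Ct^2\|\chi u\|^2+Ct^2\ell^2\sum_{k\in Q_{2\ell}(y)\text{ tight}}\|u\|_k^2.
\]
Multiply \eqref{e:virial} by $t$. The sum over the sites which are not tight is the left side of \eqref{e:temple}. The pinned site contributes zero. By \eqref{e:freeze}, every other tight site contributes at most $Ct(\ell|\Gamma_k|+\|u\|_k^2)$. We integrate the resulting inequality against $\ell^{-d}dy$ and use \eqref{e:force}. This gives
\[
\kappa t\le C\big(\eta+\ell^{-2}+t^2+t^2\ell^2\mathfrak m+t\mathfrak m+t\ell^{-1}\big),
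\]
with $C$ independent of $M$ and $\ell$. After multiplication by $\ell^2$ this reads
\[
\kappa M\le C\big(1+\rho+M^2\ell^{-2}+(M^2+M)\mathfrak m+M\ell^{-1}\big).
\]
For $M=2C/\kappa$ and large $\ell$ this is false.
\end{proof}

By \eqref{e:tail} the set $K$ has an interior point $\omega^\circ$. For large $\ell$ the constant sequence $\omega^\circ$ has no tight sites. Lemma \ref{l:edge} then shows $E_*\notin\sigma(H_0)$, and so $E_*\ne b$.

\section{Proof of Theorem \ref{t:loc}}\label{s:msa}

Choose $\beta\in(0,1/4)$ with $d+(d+12\tau)\beta<4\tau$, and $n_0>2d/(\beta\tau)$. For a large integer $L_0$ put
\[
\ell=L_0^\beta,\qquad\rho=L_0^{6\beta-2},\qquad\eta=L_0^{4\beta-2},\qquad I=[E_*-\eta/2,E_*+\eta/2].
\]
By \eqref{e:tail} and a union bound, conditions (i) and (ii) of Lemma \ref{l:edge} hold for the sites of a given cube $Q_{3L_0}(x)$, except on an event of probability at most
\begin{equation}\label{e:start}
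CL_0^d\ell^d\rho^{2\tau}+CL_0^d(\log\ell)^{dn_0}\ell^{-\tau(n_0+1)/2}\le L_0^{-a}.
\end{equation}
Here $a>0$ does not depend on $L_0$. Fix $\alpha\in(1,3/2)$ with $4d(\alpha-1)<a/2$, and $c_1>0$ with $4c_0c_1\le\sqrt{g/2}$. Define
\[
L_{j+1}=\lfloor L_j^\alpha\rfloor,\qquad m_0=c_1\sqrt\eta,\qquad m_{j+1}=\big(m_j-2L_j^{\beta-1}\big)\big(1-47L_j/L_{j+1}\big).
\]
All estimates below hold if $L_0$ is large enough. Since $m_0=c_1L_0^{2\beta-1}$, we have $m_j\ge m:=m_0/2$ and $m_jL_j\ge c_1L_j^{2\beta}/2$.

Write $H=H_\omega$. A site $y\in\ZZ^d$ is \emph{good} at frequency $E$ and scale $j$ if all $\psi\in\dom H$ satisfy
\begin{equation}\label{e:good}
\|\psi\|_{Q_1(y)}\le e^{-m_jL_j}\|\psi\|_{Q_{L_j}(y)}+e^{L_j^\beta}\|(H-E)\psi\|_{Q_{L_j}(y)}.
\end{equation}
The \emph{block} $Q_{L_j}(x)$, $x\in\ZZ^d$, is \emph{bad} if it contains a site which is not good at scale $j$. Two such blocks are \emph{separated} if their centres satisfy $|x-x'|_\infty>6L_j$.

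Substituting $\psi=W_\omega^{1/2}u$ shows that badness depends only on $E$ and on the $\omega_k$ with $k\in Q_{3L_j}(x)$. It also shows that badness and resonance are open conditions on $(\omega,E)$, so the events below are measurable. Let $p_j$ be the supremum, over separated pairs of blocks of scale $j$, of the probability that both are bad at a common $E\in I$.

\begin{lem}\label{l:start}
We have $p_0\le L_0^{-a}$.
\end{lem}

\begin{proof}
Assume that the sites in $Q_{3L_0}(x)$ satisfy (i) and (ii). Replace all other $\omega_k$ by $\omega^\circ$, and call the resulting operator $H'$. By Lemma \ref{l:edge} it has no spectrum in $(E_-,E_+)\cup(E_*-\eta,E_*+\eta)$. For $E\in I$, the distances $d_\pm$ from $E$ to its spectrum above and below thus satisfy $d_\pm\ge\eta/2$ and $d_+d_-\ge g\eta/2$.

We use the improved Combes--Thomas argument of \cite{BCH}. For a site $y\in Q_{L_0}(x)$ let $\varphi=-2m_0\min(|\cdot-y|_\infty,L_0)$. By \eqref{e:comm}, $e^\varphi H'e^{-\varphi}=H'+iZ$, where $Z$ is selfadjoint and $\|Z\|\le2c_0m_0\le\frac12\sqrt{d_+d_-}$. Split $v=v_++v_-$ according to the sign of $H'-E$. Then
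\begin{align*}
\operatorname{Re}\la v_+-v_-,(H'-E+iZ)v\ra&\ge d_+\|v_+\|^2+d_-\|v_-\|^2-2\|Z\|\|v_+\|\|v_-\|\\
&\ge\tfrac14\eta\|v\|^2.
\end{align*}
Take $v=e^\varphi\chi\psi$, where $\chi=1$ on $Q_{L_0-1}(y)$, $\chi=0$ outside $Q:=Q_{L_0}(y)$, $0\le\chi\le1$ and $|\nabla\chi|\le1$. The media of $H$ and $H'$ agree on $Q$, so
\[
\|\psi\|_{Q_1(y)}\le4e^{2m_0}\eta^{-1}\big(\|(H-E)\psi\|_Q+c_0e^{-2m_0(L_0-1)}\|\psi\|_Q\big).
\]
This implies \eqref{e:good}. Hence $Q_{L_0}(x)$ is not bad for any $E\in I$, and \eqref{e:start} gives the claim.
\end{proof}

\begin{lem}\label{l:step}
Write $l=L_j$ and $L=L_{j+1}$. Assume that $Q_{2L}(x)$ is not $(E,e^{-l^\beta})$-resonant. Assume also that no four pairwise separated blocks of scale $j$ with centres in $l\ZZ^d\cap Q_{3L}(x)$ are bad at $E$. Then $Q_L(x)$ is not bad at $E$.
\end{lem}

\begin{proof}
Take a maximal separated family of such bad blocks. Every site of $Q_{2L}(x)$ which is not good at scale $j$ lies within distance $7l$ of one of its at most three centres.

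Fix a site $y\in Q_L(x)$. Call an integer $R\in[1,L-l]$ \emph{clean} if all sites $y'$ with $|y'-y|_\infty=R$ are good at scale $j$. At most $45l$ of these integers are not clean. Put $v(R)=\|\psi\|_{Q_R(y)}$ and $\varrho=\|(H-E)\psi\|_{Q_L(y)}$.

Let $R$ be clean. Cut $\psi$ off between $Q_R(y)$ and $Q_{R+1}(y)$. Non-resonance and \eqref{e:comm} give
\[
v(R)\le e^{l^\beta}\big(\varrho+c_0\|\psi\|_{Q_{R+1}(y)\setminus Q_R(y)}\big).
\]
The shell is covered by the cubes $Q_1(y')$ with $|y'-y|_\infty=R$. There are at most $CL^d$ of them, and \eqref{e:good} applies to each. Hence
\[
v(R)\le\gamma\,v(R+l)+e^{3l^\beta}\varrho,\qquad\gamma:=e^{-m_jl+2l^\beta}\le1/2.
\]
Start at $R=1$. Advance by $l$ if $R$ is clean, and otherwise by $1$, using $v(R)\le v(R+1)$. Stop as soon as $R>L-l$. The number $n$ of clean steps satisfies $nl\ge L-47l$. So
\[
v(1)\le\gamma^nv(L)+2e^{3l^\beta}\varrho\le e^{-m_{j+1}L}v(L)+e^{L^\beta}\varrho.\qedhere
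\]
\end{proof}

Suppose that two separated blocks of scale $j+1$ are bad at the same $E\in I$. By Lemma \ref{l:step}, either both doubled cubes are resonant, or near one of them there are four pairwise separated bad blocks of scale $j$. These four blocks form two pairs which depend on disjoint sets of random variables. With Corollary \ref{c:two} we get
\[
p_{j+1}\le CL_{j+1}^{3d+1}e^{-L_j^\beta}+2(7L_{j+1}/L_j)^{4d}p_j^2.
\]
We claim that $p_j\le L_0^{-a(3/2)^j}$. For $j=0$ this is Lemma \ref{l:start}. In the induction step the second term is at most $\frac12L_0^{-a(3/2)^{j+1}}$, because $L_{j+1}/L_j\le L_0^{(\alpha-1)(3/2)^j}$ and $4d(\alpha-1)<a/2$. The first term obeys the same bound, because $L_j^\beta\ge2^jL_0^\beta$. Since $L_j\le L_0^{\alpha^j}$ and $\alpha<3/2$, we conclude that
\begin{equation}\label{e:super}
p_jL_{j+1}^p\to0\quad\text{as $j\to\infty$, for every $p$.}
\end{equation}

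\begin{proof}[Proof of Theorem \ref{t:loc}(b)]
Let $P(\cdot)$ be the spectral measure of $H$. Let $6L_j<|x-y|_\infty\le6L_{j+1}$ and $L=L_j$. Outside an event of probability $p_j$, at every $E\in I$ one of the sites $x,y$ is good at scale $j$.

Divide $I$ into at most $2e^{mL}$ disjoint intervals $I_i$ of length at most $e^{-mL}$. Let $I^x$ be the union of those at whose midpoint $x$ is good, and let $I^y=I\setminus I^x$. For $I_i\subset I^x$, \eqref{e:good} gives $\|1_{Q_1(x)}P(I_i)\|\le2e^{L^\beta-mL}$. Therefore
\[
\|1_{Q_1(x)}P(I^x)\|^2\le\sum_{I_i\subset I^x}\|1_{Q_1(x)}P(I_i)\|^2\le8e^{2L^\beta-mL},
\]
and likewise for $y$. For $|h|\le1$ we have
\[
\|1_{Q_1(x)}(h1_I)(H)1_{Q_1(y)}\|\le\|1_{Q_1(x)}P(I^x)\|+\|P(I^y)1_{Q_1(y)}\|.
\]
Now (b) follows from \eqref{e:super}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loc}(a)]
We first show that $\chi P(I)$ is compact for real $\chi\in C_c^\infty$. Choose $\tilde\chi\in C_c^\infty$ equal to $1$ near $\supp\chi$. Let $H'$ be a torus operator with the medium $W_\omega$ on $\supp\tilde\chi$, and let $\Pi$ be the projection onto its kernel.

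Let $\psi$ run through the unit ball of the range of $P(I)$, and put $v=\tilde\chi H^{-1}\psi$. This makes sense as $0\notin I$. Both $v$ and $\chi\psi=\chi H'v$ are bounded in the graph norm of $H'$. By Lemma \ref{l:cell}(a), $(1-\Pi)v$ and $(1-\Pi)\chi\psi$ stay in compact sets. So does
\[
\Pi\chi\psi=\Pi\chi H'(1-\Pi)v=-\Pi[H',\chi](1-\Pi)v.
\]
Thus $\chi P(I)$ is compact.

By (b), almost surely $\sum_y\sup_t\|1_{Q_1(y)}e^{-itH}P(I)1_{Q_1(x)}\|<\infty$ for every $x$. Together with the compactness just shown, this makes the orbit of every vector $P(I)1_{Q_1(x)}\psi$ relatively compact. Such vectors belong to the pure point subspace. So the spectrum in $I$ is pure point.

By \eqref{e:super} and the Borel--Cantelli lemma, the following holds almost surely for all large $j$. If $6L_j<|y|_\infty\le21L_{j+1}$, the blocks $Q_{L_j}(0)$ and $Q_{L_j}(y)$ are not bad at a common $E\in I$.

Let $\psi$ be a normalised eigenfunction with eigenvalue $E\in I$. The block $Q_{L_j}(0)$ is bad at $E$ for all large $j$, since otherwise \eqref{e:good} would force $\psi=0$. Hence all these sites $y$ are good, and for large $j$
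\[
\|\psi\|_{Q_1(y)}\le e^{-mL_j/2}\max_{|y'-y|_\infty\le L_j}\|\psi\|_{Q_1(y')}.
\]
If $14L_j\le|y|_\infty<14L_{j+1}$, this can be iterated $\lfloor|y|_\infty/(2L_j)\rfloor$ times. We obtain $\|\psi\|_{Q_1(y)}\le e^{-m|y|_\infty/6}$ for all large $y$.
\end{proof}

Corollary \ref{c:main} follows from Theorems \ref{t:loc} and \ref{t:sens}, since $\tau=1>d/4$.

\section{Discussion: Localised light and localised electrons}

The interval $I$ almost surely contains infinitely many eigenvalues. Indeed, if $E_*$ were an eigenvalue, cutting off its eigenfunction would make $Q_L(0)$ $(E_*,e^{-cL})$-resonant for some $c>0$ and all large $L$. By Theorem \ref{t:wegner} this has probability zero. Since $E_*\in\Sigma$, it is an accumulation point of eigenvalues.

Crystals with gaps exist in both classes of Theorem \ref{t:sens}. Figotin and Kuchment \cite{FKu} proved that gaps open for square air holes separated by thin walls of high permittivity in two dimensions. Each of the two polarisations is of type (A) there. Filonov \cite{Fil} constructed periodic coefficients for which the Maxwell operator on $\RR^3$ has gaps. With his medium and model (E), Corollary \ref{c:main} gives localisation of light in three dimensions.

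In case (S) we return to the original coordinates, in which the potential is $V_\omega=V_0\circ\Phi_\omega^{-1}$. The unitary $\diag(1,-1,-1)$ anticommutes with the wave operator $H$. Hence the upper left block of $h(H^2)1_I(H)$ is one half of $(h1_{I^2})(-\Delta+V_\omega)$, where $I^2=\{E^2:E\in I\}$. So both parts of Theorem \ref{t:loc} hold for $-\Delta+V_\omega$ near $E_*^2$. The positivity of $V_0$ is no restriction, since a constant can be added. Model (R) then gives localisation at the strain sensitive internal band edges of the random displacement model.

\end{document}
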